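# A short proof of the Frieze–Pegden mixing bound for connected partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frieze and Pegden studied Glauber dynamics on partitions of a bounded-degree graph into at most $q$ connected pieces of bounded size. Their main theorem bounds the mixing time, for partitionable families, by $\mathrm{poly}(n)\,2^{O(\text{bandwidth})}$. We give a short proof whose only outside ingredient is the standard conductance bound. We let canonical paths exceed the limit of $q$ pieces, and then push them back under the limit greedily. The proof also replaces bandwidth by cutwidth.

## 1. The result

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$. Fix positive integers $B$ and $K$. We regard a partition $x$ of $V$ as a set of nonempty classes, so $|x|$ is the number of classes.

- A partition is *valid* if every class is connected and has at most $B$ vertices. Let $\mathcal P_k$ be the set of valid partitions with at most $k$ classes.
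- Two partitions *agree outside* $H\subseteq V$ if they induce the same partition of $V\setminus H$.
- Two distinct valid partitions are *neighbours* if they agree outside a connected set of at most $K$ vertices.

Our hypothesis on $G$ and a positive integer $q$ is the following, where $\delta>0$ is a constant.

> **(R)** Every valid partition $x$ with $|x|>q$ has at least $\delta n$ neighbours with fewer classes than $x$.

**The chain.** As in [FP, §2.1], the state space $\Omega$ consists of the partitions with at most $q$ classes that agree with some member of $\mathcal P_q$ outside a set of at most $K$ vertices. From $x$, the *Glauber dynamics* picks a uniform vertex and a uniform target. The targets are the classes of $x$, together with one empty class if $|x|<q$. The vertex is moved to the target if the result lies in $\Omega$.

For distinct $x,y\in\Omega$, the number of proposals taking $x$ to $y$ is the number of vertices $v$ such that $x,y$ agree outside $\{v\}$. Hence the chain is reversible, with stationary law $\pi$ proportional to the number of targets $d(x)=\min(|x|+1,q)$. To make $\pi$ exactly uniform, first hold with probability $1-d(x)/(n+1)$. The theorem covers both versions.

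The *cutwidth* of $G$ is the least $w$ such that, in some linear order of $V$, at most $w$ edges leave each initial segment.

> **Theorem.** Fix $\Delta$, $B$, $K\ge 2B$ and $\delta>0$. Suppose that $n$ is sufficiently large, $G$ has cutwidth $w$, and (R) holds. Then the Glauber dynamics is irreducible, and for $0<\eta\le 1/2$ its total variation mixing time satisfies
> $$t_{\rm mix}(\eta)\le n^{O(1)}\,2^{O(w)}\log(1/\eta).$$
> The implied constants depend only on $\Delta,B,K,\delta$.

### The known result

The main theorem of Frieze and Pegden [FP, Theorem 4] states this bound with the bandwidth $\mathrm{band}(G)$ in place of $w$. It assumes that $G$ belongs to a $(B,\alpha)$-partitionable family of bounded degree and that $q\ge(1+\varepsilon)n/(\alpha B)$.

Our theorem contains theirs. The definition of such a family [FP, Definition 1] supplies constants $K,\delta$ such that, in every large member, each valid partition with $k>(1+\varepsilon)n/(\alpha B)$ classes has at least $\delta n$ neighbours with fewer than $k$ classes. This gives (R). (The constants can be taken independent of $k$. Otherwise a sequence of counterexamples would define a choice $k=k(n)$ violating the definition.) Their $K$ is "sufficiently large", so we may take $K\ge2B$, and §6 removes even this restriction. Finally, $w\le\Delta\cdot\mathrm{band}(G)$: in an optimal bandwidth order, every edge leaving an initial segment has an end among its last $\mathrm{band}(G)$ vertices.

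The only earlier proof I know is that of [FP]. It first frees $10t$ classes, where $t=2B\,\mathrm{band}(G)$, and controls the congestion of this stage by the Lovász Local Lemma and a Poisson tail bound. It then divides $V$ into blocks and copies one partition onto another in phases, maintaining buffers of singletons. The phases are scheduled by discretizing the continuous mountain-climbing theorem, which is quoted.

### What is new

We do not free any classes in advance. Our canonical paths may use $O(w)$ classes too many, and a greedy argument (Lemma 3) shows that each extra class costs only a constant factor. This removes the preliminary stage and the Local Lemma. Each state on a path is defined directly by splicing two edge sets, which removes the blocks, buffers and phase invariants. The discrete form of mountain climbing that we need is proved by a short parity argument.

The proof also gives more than the earlier one.

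1. The final count in the arXiv version of [FP] contains a factor $(\log n)^{20t}$, so as written it gives the exponent $O(\mathrm{band}(G)\log\log n)$. We obtain the stated exponent.
2. Freeing $10t$ classes requires the bandwidth to be at most a small multiple of $n$. We need no such condition.
3. Cutwidth can be far smaller than bandwidth. For complete binary trees they are $O(\log n)$ and $\Theta(n/\log n)$ respectively.

**Credit.** Balancing the number of classes by mountain climbing is the idea of [FP]. Mountain climbing was used earlier for canonical paths in [BRVV]. Our parity proof is the usual boundary argument, familiar from Hex [G]. Encoding a pair of states by a complementary state is due to Jerrum and Sinclair [JS], and it is used with cutwidth in [BKMP]. Lemma 3 is a quantitative relative of the classical diamond argument for removing peaks from a path [N].

## 2. Moves

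A *walk* is a sequence of valid partitions in which consecutive terms are equal or are neighbours. Write $\oplus$ for symmetric difference. If $x,y$ are neighbours, we call the set of classes $m=x\oplus y$ a *move at $x$*, so that $y=x\oplus m$. The move is *lowering* if $|y|<|x|$. Its *support* is the union of its classes. We need three simple facts.

**(F1)** *There is a constant $L=L(\Delta,B,K)$ such that there are at most $Ln$ moves in all, and the support of any move meets the supports of at most $L$ moves.*

Let $x,y$ agree outside a connected set $H$ with $|H|\le K$. A class belonging to just one of them either meets $H$ or lies in a class of the other that meets $H$. So any two vertices of the support are within distance $K+2B$. Since degrees are bounded, each support has $O(1)$ vertices and each vertex lies in the supports of $O(1)$ moves.

**(F2)** *If $m,m'$ are moves at $x$ with disjoint supports, then $m'$ is also a move at $x\oplus m$, and it changes the number of classes by the same amount there.*

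Indeed, $m'$ repartitions the union of some classes that $m$ leaves untouched.

**(F3)** *If $x\in\mathcal P_q$ and $y\in\Omega$ agree outside a set $H$ with $|H|\le K$, then they are at most $K$ Glauber steps apart.*

Label the classes of each partition with distinct labels from $\{1,\dots,q\}$, so that the two labellings agree outside $H$. Relabel the vertices of $H$ one at a time. Every intermediate partition has at most $q$ classes and agrees with $x$ outside $H$, so it lies in $\Omega$.

From now on assume that $n\ge2$ and $\delta n\ge 8L$.

## 3. Walks that exceed the limit

Take an order of $V$ realizing the cutwidth, and close it into a cycle. An *arc* is a set of cyclically consecutive vertices, possibly $\varnothing$ or $V$. There are at most $n^2$ arcs, and at most $2w$ edges of $G$ leave each arc.

**Lemma 1.** *Let $X,Y\subseteq V$ with $|X|=|Y|$. There is a sequence of arcs from $\varnothing$ to $V$, consecutive ones differing in one vertex, in which every arc $I$ satisfies $\big||Y\cap I|-|X\cap I|\big|\le1$.*

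*Proof.* Number the vertices $1,\dots,n$ around the cycle and put $h(i)=|Y\cap[1,i]|-|X\cap[1,i]|$. By starting the numbering just after a minimum of $h$, we may assume $h\ge0=h(0)=h(n)$. Choose $0<c<n$ at which $h$ is largest.

On the rectangular grid $\{0,\dots,c\}\times\{c,\dots,n\}$, let the point $(a,b)$ represent the arc $(a,b]$, and put $D(a,b)=h(b)-h(a)$. We need a grid path from $(c,c)$ to $(0,n)$ on which $|D|\le1$. The boundary of the rectangle consists of two paths between these corners. On the path $Q_+$ through $(0,c)$ we have $D\ge0$. On the path $Q_-$ through $(c,n)$ we have $D\le0$.

Call a unit square *positive* if $D\ge1$ at one of its corners. Then $D\ge-1$ at all its corners. Let $F$ be the sum modulo 2, as edge sets, of $Q_+$ and the boundaries of all positive squares. The vertices of odd degree in $F$ are exactly $(c,c)$ and $(0,n)$, so $F$ contains a path between them.

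An edge of $F$ lies between a positive and a non-positive square, or on $Q_-$ and a positive square, or on $Q_+$ and a non-positive square. In each case $-1\le D\le0$ at both its ends. ∎

Put $s=4w+1$.

**Lemma 2.** *Each ordered pair $x,y\in\mathcal P_q$ can be joined by a walk in $\mathcal P_{q+s}$, in such a way that no partition lies on more than $n^2\,16^w\,|\mathcal P_{q+s}|$ of these walks.*

*Proof.* A valid partition $x$ is determined by the set $E(x)$ of edges lying within its classes. Given $x,y$ and an arc $I$, take

$$\text{the edges of }E(y)\text{ inside }I\quad\text{and}\quad\text{the edges of }E(x)\text{ inside }V\setminus I. \tag{1}$$

Let the *hybrid* $z_I$ be the partition of $V$ into the components of this graph. Its classes in $I$ lie within classes of $y$, and its other classes lie within classes of $x$. So $z_I$ is valid, and $E(z_I)$ is exactly the set (1). Also $z_\varnothing=x$ and $z_V=y$.

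If $I$ changes by one vertex $v$, then only edges at $v$ change. The two hybrids therefore have the same classes outside the union $H$ of their classes containing $v$. The set $H$ is connected and $|H|<2B\le K$, so the hybrids are equal or are neighbours.

Choose sets $X,Y\subseteq V$, both of size $\max(|x|,|y|)\le q$, such that $X$ meets every class of $x$ and $Y$ meets every class of $y$. Our walk is $z_I$, with $I$ running through the arcs of Lemma 1.

At most $4w$ classes of $z_I$ contain an end of an edge leaving $I$. Every other class is a whole class of $y$ inside $I$, or a whole class of $x$ outside $I$. Hence
$$|z_I|\le 4w+|Y\cap I|+|X\setminus I|\le 4w+|X|+1\le q+s.$$
The arc $V\setminus I$ also satisfies the inequality of Lemma 1, so $z_{V\setminus I}\in\mathcal P_{q+s}$ too.

Now fix $z$, and consider a pair $(x,y)$ whose walk contains $z=z_I$. The arc $I$ and the two hybrids $z$ and $z_{V\setminus I}$ determine $E(x)$ and $E(y)$, except on the at most $2w$ edges leaving $I$. Each of those edges needs two more bits. So there are at most $n^2\cdot|\mathcal P_{q+s}|\cdot4^{2w}$ such pairs. ∎

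## 4. Pushing a walk down

For a set $A$ of valid partitions, define
$$A^+=A\cup\{x\text{ valid}: x\text{ has at least }\delta n/4\text{ neighbours in }A\}.$$
Each partition has at most $Ln$ neighbours, so double counting gives
$$|A^+|\le C|A|,\qquad C=1+4L/\delta. \tag{2}$$
By (R), $\mathcal P_{k+1}\subseteq\mathcal P_k^+$ for every $k\ge q$. Therefore
$$|\mathcal P_{q+s}|\le C^s|\mathcal P_q|. \tag{3}$$

**Lemma 3.** *Let $k\ge q$ and $x,y\in\mathcal P_k$. If some walk from $x$ to $y$ in $\mathcal P_{k+1}$ avoids $A^{++}$, then some walk from $x$ to $y$ in $\mathcal P_k$ avoids $A$.*

*Proof.* Let $x=x_0,\dots,x_\ell=y$ be the given walk, with consecutive terms distinct. We follow it while keeping a lowering move switched on elsewhere in the graph. Precisely, we find $m_i$, either empty or a lowering move at $x_i$, such that

$$x_i\oplus m_i\notin A^+,\quad\text{and } x_i\oplus m_i\text{ is reachable from }x\text{ by a walk in }\mathcal P_k\setminus A.$$

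Start with $m_0=\varnothing$. For the inductive step write $u=x_{i-1}$, $u'=x_i$ and $m=m_{i-1}$. If $u,u'\in\mathcal P_k$, take $m_i=\varnothing$ and continue along $u\oplus m,\ u,\ u'$.

Otherwise one of $u,u'$ has $k+1>q$ classes, so by (R) it has at least $\delta n$ lowering moves $m'$. Discard those whose support meets the support of $m$ or of $u\oplus u'$. By (F1) this discards at most $2L\le\delta n/4$ moves. By (F2), each remaining $m'$ is a lowering move at all three of $u\oplus m$, $u$ and $u'$, and
$$u\oplus m,\qquad u\oplus m\oplus m',\qquad u\oplus m',\qquad u'\oplus m'$$
is a walk in $\mathcal P_k$.

We know that $u\oplus m\notin A^+$, $u\notin A^+$ and $u'\notin A^{++}$. Hence each of the three conditions
$$u\oplus m\oplus m'\in A,\qquad u\oplus m'\in A,\qquad u'\oplus m'\in A^+$$
holds for fewer than $\delta n/4$ of the remaining moves. At least $3\delta n/4$ moves remain, so some $m'$ satisfies none of the three. Take it as $m_i$.

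At the end, step from $y\oplus m_\ell$ to $y$. ∎

## 5. Proof of the theorem

Split $\Omega$ into nonempty sets $S$ and $T$. Let $b$ be the number of pairs in $S\times T$ joined by a Glauber step. The *ball* of a state is the set of states within $K$ Glauber steps of it. A ball has at most $M=(n(n+1))^K$ members.

Let $A$ be the set of $x\in\mathcal P_q$ whose ball meets both $S$ and $T$. Such a ball contains one of the $b$ pairs, so
$$|A|\le Mb. \tag{4}$$
By (F3), every member of $S$ lies in the ball of some $x\in\mathcal P_q$, and this $x$ belongs to $S$ or to $A$. So
$$|S|\le M\big(|S\cap\mathcal P_q|+|A|\big). \tag{5}$$

Again by (F3), every walk in $\mathcal P_q$ from $S$ to $T$ meets $A$. Let $A^*$ be obtained from $A$ by applying the operation $^+$ a total of $2s$ times. By $s$ applications of Lemma 3, every walk in $\mathcal P_{q+s}$ from $S\cap\mathcal P_q$ to $T\cap\mathcal P_q$ meets $A^*$. Lemma 2, with (2) and (3), now gives
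$$|S\cap\mathcal P_q|\,|T\cap\mathcal P_q|\le|A^*|\,n^216^w|\mathcal P_{q+s}|\le n^216^wC^{3s}\,|A|\,|\mathcal P_q|.$$
By symmetry we may assume $|T\cap\mathcal P_q|\ge|\mathcal P_q|/2$. Then $|S\cap\mathcal P_q|\le2n^216^wC^{3s}|A|$, and (4) and (5) yield
$$\min(|S|,|T|)\le\rho\,b,\qquad \rho=3M^2n^216^wC^{3s}=n^{O(1)}2^{O(w)}. \tag{6}$$
In particular $b>0$, so the chain is irreducible.

We finish with the standard conductance bound ([SJ]; see [LP, Theorems 12.4 and 13.10]). Suppose that an irreducible reversible chain has transition probabilities $p(x,y)$, all holding probabilities at least $\theta>0$, and conductance
$$\Phi=\min_{\varnothing\ne S\subsetneq\Omega}\ \frac{\sum_{x\in S,\,y\notin S}\pi(x)p(x,y)}{\min(\pi(S),\,1-\pi(S))}.$$
Then
$$t_{\rm mix}(\eta)=O\Big((\Phi^{-2}+\theta^{-1})\log\frac1{\eta\,\pi_{\min}}\Big).$$

In both versions of our chain, every possible transition, including holding, has probability at least $1/(n(n+1))$. Any two values of $\pi$ differ by a factor of at most $n+1$. So (6) gives $\Phi^{-1}\le n(n+1)^2\rho$. Since $|\Omega|\le n^n$, we also have $\log(1/\pi_{\min})=O(n\log n)$. The theorem follows. ∎

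## 6. Two extensions

Neither extension is needed for the theorem above.

### Small $K$

The assumption $K\ge2B$ was used only to make consecutive hybrids neighbours. For any $K\ge1$, pass between them by first splitting $H$ into singletons, detaching one leaf of a spanning tree of a class at a time. Then build the new classes by the reverse process.

These are one-vertex moves, and they use at most $2B$ extra classes. Each intermediate partition agrees with a hybrid outside $H$, which leaves $O(n)$ possibilities for that hybrid, by (F1) with $2B$ in place of $K$. So Lemma 2 holds with $s=4w+2B+1$ and an extra factor $O(n)$. Thus the theorem holds for every $K\ge1$ for which (R) holds.

### Colouring weights

Theorem 5 of [FP] concerns the variant in which all $q-|x|$ empty classes count as targets. This chain is reversible with weights $\lambda(|x|)$, where $\lambda(k)=q!/(q-k)!$. For $K\ge2B$ our proof gives it mixing time
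$$(nq)^{O(1)}2^{O(w)}\log(1/\eta).$$
This gives their bound whenever $q$ is polynomial in $n$, which includes the linear regime on which [FP] focuses.

Put $\lambda(k)=q!$ for $k>q$, and write $\lambda(x)=\lambda(|x|)$. The ratios $\lambda(k+1)/\lambda(k)=\max(q-k,1)$ are nonincreasing and lie in $[1,q]$. Repeat the proof with total weights in place of cardinalities. Three points need checking.

1. **Lemma 2.** Assume $|x|\le|y|$, the other case being symmetric. Let $X_0\subseteq X$ contain exactly one vertex of each class of $x$. Put $j=|(X\setminus X_0)\cap I|$, so that $0\le j\le|y|-|x|$. The vertices of $(Y\cap I)\cup(X_0\setminus I)$ lie in distinct classes of $z_I$, so $|z_I|\ge|x|+j-1$. Likewise $|z_{V\setminus I}|\ge|y|-j-1$. Hence
$$\lambda(x)\lambda(y)\le\lambda(|x|+j)\,\lambda(|y|-j)\le q^2\lambda(z_I)\lambda(z_{V\setminus I}).$$
The pairs whose walks contain $z$ therefore have total weight at most $q^2n^216^w\lambda(z)\lambda(\mathcal P_{q+s})$.

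2. **Section 4.** In forming $A^+$, add only partitions with at least $q-2K$ classes. A move changes the number of classes by at most $K$. The proofs of (3) and Lemma 3 apply the neighbour count only within two moves of a partition with more than $q$ classes, so they are unaffected. The added partitions and their neighbours all have weights between $q!/(3K)!$ and $q!$. Thus (2) and (3) hold for weights, with $(3K)!\,C$ in place of $C$.

3. **Section 5.** Weight each pair counted by $b$ by its end in $S$. Weights in a ball are within a factor $q^K$ of the weight of its centre, so (4) and (5) hold with $q^KM$ in place of $M$. Every possible transition, including holding, has probability at least $1/(nq)$, and $\log(1/\pi_{\min})=O(n\log(nq))$. The conductance bound gives the claim.
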